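# A short proof that conditional congruence is behavioural equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beohar, König, Küpper, Silva and Wißmann showed that conditional congruence coincides with behavioural equivalence for upgrade-preserving coalgebras in the Kleisli category of the reader monad on posets. We give a shorter proof under the same hypotheses. One equation, read in both directions, characterises behavioural equivalence for all coalgebras, whether or not they preserve upgrades. The theorem then follows by taking a union of relations. We also show that its assumption on monomorphisms cannot be omitted.

## 1. Introduction

The theory of coalgebras [Rut00] equips each type of state-based system with a notion of equivalence: two states are behaviourally equivalent when some homomorphism identifies them. A model of a class of systems is adequate when this notion agrees with the equivalence already used for that class.

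A conditional transition system (CTS) [ABH+12, BKKS17] describes several versions of a system at once. The versions form a poset $\Phi$, and a running system may be upgraded from $\varphi$ to any $\psi\le\varphi$. A conditional bisimulation accordingly consists of one bisimulation $R_\varphi$ for each version, with $R_\varphi\subseteq R_\psi$ whenever $\psi\le\varphi$.

The main theorem of [BKK+18], which closes Section 5.2 of that paper, shows that this equivalence is coalgebraic. It applies to every mono-preserving functor on posets that has a *version filter*, and it states that *conditional congruence* and behavioural equivalence agree on coalgebras that *preserve upgrades*.

Our aim is to prove this theorem more simply. The classical argument for results of this kind [AM89] has two steps: the kernel of a homomorphism is a congruence, and the quotient by a congruence is a coalgebra. Here the first step fails, because kernels need not satisfy $R_\varphi\subseteq R_\psi$. The original proof overcomes this with a lemma about upgrades that is invoked four times, a relation defined from all homomorphisms at once, and an auxiliary homomorphism.

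We instead drop the inclusions $R_\varphi\subseteq R_\psi$ at first. For the resulting notion of *precongruence* the classical argument works, with no assumption on the coalgebra. The inclusions are restored at the end by replacing $R_\psi$ with $\bigcup_{\varphi\ge\psi}R_\varphi$. Each hypothesis of the theorem is used exactly once.

The material is arranged as follows. Section 2 (*Preliminaries*) fixes notation. Section 3 (*Conditional Transition Systems and Version Filters*) recalls the definitions of [BKK+18]. Section 4 (*Coalgebraic Behavioural Equivalence*) contains the proof, which consists of Lemma 4.2, Proposition 4.4 and Theorem 4.5 and uses no result from the literature. Section 5 (*Conclusion, Related and Future Work*) compares it with earlier arguments.

## 2. Preliminaries

We work in the category $\mathsf{Poset}$ of posets and monotone maps, and write $\cdot$ for its composition. Its monos are the injective monotone maps, and its jointly monic families are the jointly injective ones. A map $g$ *merges* a relation $E$ if $g(x)=g(y)$ for all $(x,y)\in E$. The largest relation merged by $g$ is its kernel $\ker g$.

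**Definition 2.1 (Quotient).** Let $E$ be a relation on a poset $P$. Take the least preorder containing $\le$, $E$ and the converse of $E$, and identify points that lie below each other. This gives a poset $P/E$ and a monotone surjection $\kappa\colon P\to P/E$, the coequaliser of the two projections of $E$.

The map $\kappa$ merges $E$ and has two standard properties.

- **(Q1)** A monotone map $g$ that merges $E$ factors as $g=m\cdot\kappa$ with $m$ monotone. Indeed, $\{(x,y)\mid g(x)\le g(y)\}$ is a preorder containing the three generating relations.
- **(Q2)** If $E=\ker g$, then this $m$ is injective. Indeed, $m(\kappa(x))=m(\kappa(y))$ gives $(x,y)\in E$ and hence $\kappa(x)=\kappa(y)$.

From now on $\Phi$ is an arbitrary fixed poset.

**Definition 2.2 (Kleisli category).** The Kleisli category $\mathsf{Kl}$ of the reader monad $(-)^\Phi$ has posets as objects. An arrow $f\colon X\rightsquigarrow Y$ is a monotone map $X\to Y^\Phi$, or equivalently a monotone map $\check f\colon X\times\Phi\to Y$. It is determined by its components $f_\varphi=\check f(-,\varphi)\colon X\to Y$, and composition is given by
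$$(g\circ f)_\varphi=g_\varphi\cdot f_\varphi .$$
The functor $I\colon\mathsf{Poset}\to\mathsf{Kl}$ is the identity on objects and satisfies $(Ip)_\varphi=p$.

**Notation 2.3.** Let $\iota_\psi\colon X\to X\times\Phi$ be the map $x\mapsto(x,\psi)$, and let $\rho\colon X\rightsquigarrow X\times\Phi$ be the arrow with components $\rho_\varphi=\iota_\varphi$. Every $f\colon X\rightsquigarrow Y$ satisfies
$$f=I\check f\circ\rho \qquad\text{and}\qquad f_\psi=\check f\cdot\iota_\psi. \tag{2.1}$$

**Definition 2.4 (Coalgebra).** An *extension* of a functor $H\colon\mathsf{Poset}\to\mathsf{Poset}$ is a functor $\hat H\colon\mathsf{Kl}\to\mathsf{Kl}$ with $\hat HI=IH$. An *$\hat H$-coalgebra* is an arrow $\alpha\colon X\rightsquigarrow HX$. A *homomorphism* $h\colon(X,\alpha)\rightsquigarrow(Y,\beta)$ is an arrow $h\colon X\rightsquigarrow Y$ with $\hat Hh\circ\alpha=\beta\circ h$.

## 3. Conditional Transition Systems and Version Filters

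The definitions and the example in this section come from [BKKS17, BKK+18].

**Definition 3.1.** A *CTS* with state set $X$ and action set $A$ consists of a transition relation $x\xrightarrow{a,\varphi}x'$ for each $\varphi\in\Phi$, such that every transition of version $\varphi$ is also present in all versions $\psi\le\varphi$. A *conditional bisimulation* is a family $(R_\varphi)_{\varphi\in\Phi}$ in which $R_\varphi$ is a bisimulation for the transitions of version $\varphi$, and $R_\varphi\subseteq R_\psi$ for $\psi\le\varphi$. We write $x\sim_\varphi y$ if $(x,y)\in R_\varphi$ for some such family.

For a general functor, a version filter extracts the part of a behaviour that belongs to one version. We write $v^\psi$ for the transformation denoted $|^\psi$ in [BKK+18].

**Definition 3.2 (Version filter).** Let $\hat H$ be an extension of $H$. A *version filter* is a family $(v^\psi)_{\psi\in\Phi}$ of natural transformations $\hat H\rightsquigarrow\hat H$ such that, for every poset $X$:

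- **(F1)** $\hat H\rho\circ v^\psi_X=\hat HI\iota_\psi\circ v^\psi_X$ for every $\psi$;
- **(F2)** for every $\varphi$, the maps $(v^\psi_X)_\varphi\colon HX\to HX$, with $\psi$ ranging over $\Phi$, are jointly monic.

**Notation 3.3.** For a coalgebra $\alpha\colon X\rightsquigarrow HX$, put
$$\alpha_{\varphi,\psi}=(v^\psi_X\circ\alpha)_\varphi\colon X\to HX .$$
This is the $\psi$-part of the behaviour available in version $\varphi$. For a family $R=(R_\varphi)_{\varphi\in\Phi}$ of relations on $X$, the quotient maps are written $\kappa_\varphi\colon X\to X/R_\varphi$.

**Definition 3.4.** A coalgebra $\alpha$ *preserves upgrades* if

- **(U1)** $\alpha_{\varphi,\psi}=\alpha_{\psi,\psi}$ whenever $\psi\le\varphi$;
- **(U2)** $\alpha_{\varphi,\psi}$ is constant whenever $\psi\not\le\varphi$.

**Definition 3.5.** A family $R$ is a *conditional congruence* for $\alpha$ if

- **(C1)** $R_\varphi\subseteq R_\psi$ whenever $\psi\le\varphi$;
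- **(C2)** $H\kappa_\psi\cdot\alpha_{\psi,\psi}$ merges $R_\psi$ for every $\psi$.

Two states are *conditionally congruent in $\varphi$* if they are related by $R_\varphi$ for some conditional congruence $R$.

**Example 3.6.** Let $\mathcal VX=\mathcal P(X\times\Phi)^A$, ordered by pointwise inclusion and acting on maps by direct image. This functor preserves monos. An extension and a version filter are given by
$$(\hat{\mathcal V}f)_\varphi(p)(a)=\{(f_\psi(x),\psi)\mid(x,\psi)\in p(a)\},\qquad (v^\psi_X)_\varphi(p)(a)=p(a)\cap(X\times\{\psi\}).$$
Naturality holds because $\hat{\mathcal V}f$ leaves second coordinates unchanged. Axiom (F1) holds because $\rho$ and $I\iota_\psi$ have the same $\psi$-component. Axiom (F2) holds because $p(a)$ is the union of its filtered parts.

A CTS gives a coalgebra on the discrete poset $X$, namely
$$\alpha_\varphi(x)(a)=\{(x',\psi)\mid \psi\le\varphi,\ x\xrightarrow{a,\psi}x'\}.$$
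The set $\alpha_{\varphi,\psi}(x)(a)$ equals $\{(x',\psi)\mid x\xrightarrow{a,\psi}x'\}$ if $\psi\le\varphi$, and is empty otherwise. Hence $\alpha$ preserves upgrades.

## 4. Coalgebraic Behavioural Equivalence

We first show that the kernel of a homomorphism need not be a conditional congruence.

**Example 4.1.** Let $\Phi=\{0<1\}$, and consider the CTS with two states $x,y$ and no transitions. Give $Y=\{0<1\}$ the $\hat{\mathcal V}$-coalgebra structure with no transitions. Then $h_0(x)=0$ and $h_0(y)=h_1(x)=h_1(y)=1$ define a homomorphism. The pair $(x,y)$ lies in $\ker h_1$ but not in $\ker h_0$, so (C1) fails.

We therefore set (C1) aside for the moment.

### 4.1. Arbitrary Coalgebras

Fix $H$, an extension $\hat H$ and a version filter. After filtering at $\psi$, only the $\psi$-component of a Kleisli arrow matters:

**Lemma 4.2.** *Every $f\colon X\rightsquigarrow Y$ satisfies $v^\psi_Y\circ\hat Hf=IHf_\psi\circ v^\psi_X$.*

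*Proof.* By naturality, (2.1), (F1) and (2.1) again,
$$v^\psi_Y\circ\hat Hf=\hat Hf\circ v^\psi_X=\hat HI\check f\circ\hat H\rho\circ v^\psi_X=\hat HI\check f\circ\hat HI\iota_\psi\circ v^\psi_X=IHf_\psi\circ v^\psi_X.\qquad\square$$

**Definition 4.3.** A family $R$ is a *precongruence* for $\alpha$ if $H\kappa_\psi\cdot\alpha_{\varphi,\psi}$ merges $R_\varphi$ for all $\varphi,\psi\in\Phi$.

**Proposition 4.4.** *Let $\alpha\colon X\rightsquigarrow HX$ be any coalgebra.*

1. *If $H$ preserves monos and $h\colon(X,\alpha)\rightsquigarrow(Y,\beta)$ is a homomorphism, then $(\ker h_\varphi)_{\varphi\in\Phi}$ is a precongruence.*
2. *For every precongruence $R$ there is a homomorphism $h$ out of $(X,\alpha)$ such that each $h_\varphi$ merges $R_\varphi$.*

*Proof.* Consider any family $R$ and any arrow $h\colon X\rightsquigarrow Y$ such that each $h_\psi$ merges $R_\psi$. Write $h_\psi=m_\psi\cdot\kappa_\psi$ by (Q1). Composing Lemma 4.2 with $\alpha$ and taking $\varphi$-components gives
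$$(v^\psi_Y)_\varphi\cdot(\hat Hh\circ\alpha)_\varphi\;=\;Hm_\psi\cdot(H\kappa_\psi\cdot\alpha_{\varphi,\psi}). \tag{4.1}$$

1. Take $R_\varphi=\ker h_\varphi$. The left side of (4.1) is $(v^\psi_Y)_\varphi\cdot\beta_\varphi\cdot h_\varphi$, so it merges $R_\varphi$. By (Q2), $m_\psi$ is injective, and therefore so is $Hm_\psi$. Hence $H\kappa_\psi\cdot\alpha_{\varphi,\psi}$ merges $R_\varphi$.

2. Let $\check h\colon X\times\Phi\to Y$ be the quotient by
$$E=\{((x,\varphi),(y,\varphi))\mid \varphi\in\Phi,\ (x,y)\in R_\varphi\},$$
so that each $h_\varphi$ merges $R_\varphi$. Put $g=\hat Hh\circ\alpha$. The right side of (4.1) merges $R_\varphi$ for every $\psi$, so $g_\varphi$ merges $R_\varphi$ by (F2). Thus $\check g$ merges $E$, and (Q1) gives a monotone $b\colon Y\to HY$ with $\check g=b\cdot\check h$. This says that $\hat Hh\circ\alpha=Ib\circ h$, so $h$ is a homomorphism into $(Y,Ib)$. $\square$

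### 4.2. Upgrade-Preserving Coalgebras

We now bring in the upgrade hypotheses and obtain the main theorem of [BKK+18].

**Theorem 4.5.** *Let $H\colon\mathsf{Poset}\to\mathsf{Poset}$ preserve monos and have an extension $\hat H$ with a version filter. Let $\alpha\colon X\rightsquigarrow HX$ be an $\hat H$-coalgebra that preserves upgrades. Then $x_1,x_2\in X$ are conditionally congruent in $\varphi$ if and only if some $\hat H$-coalgebra homomorphism $h$ out of $(X,\alpha)$ satisfies $h_\varphi(x_1)=h_\varphi(x_2)$.*

*Proof.* For a family $R$, put $R'_\psi=\bigcup_{\chi\ge\psi}R_\chi$. The map $H\kappa_\psi\cdot\alpha_{\chi,\psi}$ is constant for $\psi\not\le\chi$ by (U2), and equals $H\kappa_\psi\cdot\alpha_{\psi,\psi}$ for $\psi\le\chi$ by (U1). So $R$ is a precongruence exactly when
$$H\kappa_\psi\cdot\alpha_{\psi,\psi}\ \text{ merges }\ R'_\psi\ \text{ for every }\psi. \tag{4.2}$$

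$(\Rightarrow)$ Let $R$ be a conditional congruence with $(x_1,x_2)\in R_\varphi$. Then $R'=R$ by (C1), so (4.2) is just (C2). Proposition 4.4(2) supplies $h$.

$(\Leftarrow)$ The family $R_\psi=\ker h_\psi$ satisfies (4.2) by Proposition 4.4(1). The family $R'$ satisfies (C1) and contains $R$. By (Q1), its quotient map $\kappa'_\psi$ factors through $\kappa_\psi$. Hence $H\kappa'_\psi\cdot\alpha_{\psi,\psi}$ factors through the map in (4.2), and so merges $R'_\psi$. Thus $R'$ is a conditional congruence, and $(x_1,x_2)\in R_\varphi\subseteq R'_\varphi$. $\square$

This completes the proof. We spell out the case of transition systems.

**Corollary 4.6.** *In a CTS, $x_1\sim_\varphi x_2$ holds if and only if some $\hat{\mathcal V}$-coalgebra homomorphism $h$ out of the coalgebra of Example 3.6 satisfies $h_\varphi(x_1)=h_\varphi(x_2)$.*

*Proof.* Since $X$ is discrete, $X/R_\psi$ is the set of classes of the equivalence relation $\bar R_\psi$ generated by $R_\psi$. So (C2) says that, for each action $a$, states related by $R_\psi$ reach the same $\bar R_\psi$-classes by $a$-transitions of version $\psi$. Every conditional bisimulation has this property and is therefore a conditional congruence.

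Conversely, let $R$ be a conditional congruence. A map that merges $R_\psi$ also merges $\bar R_\psi$, so (C2) makes $\bar R_\psi$ a bisimulation. As $\bar R$ inherits (C1), it is a conditional bisimulation containing $R$. Now apply Theorem 4.5. $\square$

The direction $(\Rightarrow)$ of Theorem 4.5 does not use preservation of monos. The other direction fails without it.

**Example 4.7.** Let $\Phi$ have one element. Then $\mathsf{Kl}$ is $\mathsf{Poset}$, the identity is a version filter, and every coalgebra preserves upgrades. Let $HX=\pi_0X+\{0<1\}$, where $\pi_0X$ is the discrete poset of connected components $[x]$ of $X$.

On the discrete poset $X=\{x_0,x_1,z_0,z_1\}$, put $\alpha(x_i)=[z_i]$ and $\alpha(z_i)=i$. On $Y=\{y\}+\{z_0<z_1\}$, put $\beta(y)=[z_0]=[z_1]$ and $\beta(z_i)=i$. The map given by $x_i\mapsto y$ and $z_i\mapsto z_i$ is a homomorphism, and it identifies $x_0$ with $x_1$.

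Now let $R$ be a conditional congruence. The map $H\kappa\cdot\alpha$ takes the value $i$ only at $z_i$, so $R$ relates $z_i$ to no other state. Hence $\kappa(z_0)$ and $\kappa(z_1)$ lie in different components of the discrete poset $X/R$. Then $H\kappa\cdot\alpha$ separates $x_0$ from $x_1$, so $(x_0,x_1)\notin R$.

## 5. Conclusion, Related and Future Work

We have split the theorem into a statement about arbitrary coalgebras and an observation about unions of relations. The first consists of cancelling an injective map, or a jointly injective family, on one side of (4.1). The second is the only place where upgrade preservation enters. As a by-product, Proposition 4.4 characterises behavioural equivalence for every coalgebra of a mono-preserving functor with a version filter.

The closest work is [BKK+18], which contains the only earlier proof of Theorem 4.5 that we know. Two of our ingredients come from it: the quotient of $X\times\Phi$ in Proposition 4.4(2), and the calculation in Lemma 4.2, which occurs inside the proof of its key lemma (see Figure 1 there).

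That key lemma assumes upgrade preservation and states an equivalence between two merging conditions, one at $\varphi$ and one at all upgrades of $\varphi$. It is applied once for $(\Rightarrow)$ and three times for $(\Leftarrow)$. The witness for $(\Leftarrow)$ is the union of the kernels of all homomorphisms. To establish (C1), the lemma is applied forwards and then backwards, and $h$ is replaced by a second homomorphism $\beta\circ h$ into $(HY,\hat H\beta)$.

Definition 4.3 and the reformulation (4.2) make that lemma and these steps unnecessary. Our witness is computed from the one given homomorphism, and it satisfies (C1) by construction.

Precongruences, and the kernel and quotient arguments behind Proposition 4.4, are due to Aczel and Mendler [AM89]; our Definition 4.3 is a $\Phi$-indexed version of their notion. Staton [Sta11] studies precongruences in general categories. Comparing system types along injective natural transformations, which is the role (F2) plays here, is familiar from [BSV04]. Beohar, König, Küpper and Mika-Michalski [BKKM22] give a fibrational form of the kernel and quotient arguments and apply it to CTSs without upgrades.

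Proposition 4.4 allows a step to lead from any version to any other. It may therefore be useful for systems that can also be downgraded or reconfigured, which we leave for future work.
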